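\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\na}{\nabla}
\newcommand{\nao}{\nabla^{\circ}}
\newcommand{\V}{\mathsf{P}}
\newcommand{\Up}{\Upsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\title[Einstein geodesics from one connection]{Einstein geodesics from one
connection: a short proof of the Gover--Macbeth criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of recognising the unparametrised geodesics of
an Einstein metric. For generic Weyl curvature and non-zero Einstein
constant, Gover and Macbeth solved it by means of explicit projective
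invariants. We give a short, self-contained proof of their theorem.
The Cotton tensor is an affine function on the projective class, with
the Weyl tensor as its linear part, so a left inverse of the Weyl
tensor selects one connection in the class. The invariants are the
Schouten tensor of this connection, its covariant derivative and its
determinant. Their invariance and their sharpness then need no further
calculation. We also show that one of the conditions in the theorem
follows from the others.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension at least 2. A {\em projective
structure} on $M$ is the class $p$ of all torsion-free connections
that have, up to parametrisation, the same geodesics as a given one.
This article concerns the following question.

\begin{quote}
Which projective structures contain the Levi-Civita connection of an
Einstein metric?
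\end{quote}

Gover and Macbeth \cite{GM} gave an answer when the projective Weyl
tensor $W$, as a map on covectors, has a left inverse $D$. From $D$,
and the Schouten and Cotton tensors $\V$ and $C$ of any $\na\in p$,
they built tensors $G$ and $E$ that do not depend on $\na$. They showed
that these decide whether $p$ contains a Ricci-flat connection, and
whether it contains the Levi-Civita connection of an Einstein metric
with non-zero Einstein constant. For generic $W$ they also gave natural
choices of $D$. This is the main theorem of their paper
\cite[Theorem 5.8]{GM}, with the version for arbitrary $D$ in
\cite[Proposition 5.6]{GM}. (Numbers refer to the arXiv version.) The
strategy has its origin in the conformal problem \cite{KNT,Listing,GN}.

The proof in \cite{GM} takes as known the transformation laws of $W$
and $\V$. It then expands three further quantities term by term under
a change of connection: first $C$, then $G$, then $E$
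\cite[Proposition 5.1, Lemmas 5.3 and 5.5]{GM}. Two changes remove
nearly all of this work. First, we differentiate along a line in the
affine space $p$. No quadratic terms arise, and the law for $C$ comes
down to the Ricci identity and one symmetry. Second, we transform
neither $G$ nor $E$. The law for $C$ says at once that the connection
$$
\nao=\na-DC
$$
is the same for all $\na\in p$, and $G$ and $E$ are simply the Schouten
tensor of $\nao$ and its $\nao$-derivative. A connection of either
kind sought has $C=0$, and so can only be $\nao$. Thus the question
about a class becomes a question about one connection, where the answer
is elementary.

Both devices have precedents. Checking invariance infinitesimally is
standard in conformal and parabolic geometry, and our use of it, with
the bracket notation below, follows Calderbank, Diemer and Sou\v{c}ek
\cite{CDS}. The transformation laws themselves are known; see
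\cite{Weyl,BEG,GM}. The connection $\na-DC$ appears in the sufficiency
argument of \cite[Proposition 5.6]{GM}, although its independence of
$\na$ is not used there. Its conformal counterpart is the invariant
$\mathcal C$-connection studied by Garc\'{\i}a-Parrado, Herrera and
Vadillo \cite{GHV}. Closest to the present article, Khavkine and
\v{S}ilhan \cite{KS} use the corresponding invariant connection on
densities, in both conformal and projective geometry, to construct
compatibility complexes. Our contribution is the proof obtained by
basing the whole theorem on $\nao$.

The article runs as follows. Lemma \ref{vary} contains the only
curvature calculation in the proof, and derives all three
transformation laws from the definitions. Proposition \ref{one}
identifies $G$ and $E$. Theorems \ref{mainD} and \ref{mainQ} are the
results of Gover and Macbeth, for arbitrary and for natural $D$
respectively, in every dimension and signature. Corollary \ref{less}
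shows that their requirement that $G$ be symmetric can be dropped. No
result from the papers cited above is used in the proofs.

\section{Curvature in a projective class}\label{curv}

Throughout, $M$ is connected and of dimension $n\geq2$, all objects are
smooth, and all connections are torsion-free. A metric $g$, of any
signature, is {\em Einstein} if $\Ric=\lambda g$ for a constant
$\lambda$.

\subsection{Connections and their curvature}

For a vector $X$ and a covector $u$ define an endomorphism $\{X,u\}$
of the tangent space by
$$
\{X,u\}Y:=u(X)Y+u(Y)X .
$$
The symmetry we shall need is
\begin{equation}\label{sym}
v\circ\{X,u\}=u(X)v+v(X)u=u\circ\{X,v\}.
\end{equation}
The projective class $p$ of a connection $\na$ consists of the
connections $\na+\Up$, for 1-forms $\Up$, which act on vector fields
and 1-forms by
\begin{equation}\label{change}
\begin{aligned}
(\na+\Up)_XY&=\na_XY+\{X,\Up\}Y,\\
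(\na+\Up)_Xu&=\na_Xu-u\circ\{X,\Up\}.
\end{aligned}
\end{equation}
So $p$ is an affine space modelled on the 1-forms.

Write $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$ for the curvature. In
abstract indices $R(X,Y)Z$ is $R_{ab}{}^c{}_dX^aY^bZ^d$, and
$\Ric_{bd}=R_{ab}{}^a{}_d$. For a bilinear form $S$ put
$S_X:=S(X,\cdot)$ and
$$
(\partial S)(X,Y):=\{X,S_Y\}-\{Y,S_X\},
$$
that is,
$(\partial S)_{ab}{}^c{}_d=\delta^c_aS_{bd}-\delta^c_bS_{ad}
-(S_{ab}-S_{ba})\delta^c_d$.
The Ricci contraction of $\partial S$ is $nS_{bd}-S_{db}$. This
multiplies the symmetric part of $S$ by $n-1$ and the skew part by
$n+1$, so it is an invertible function of $S$. Hence there is a unique
decomposition
\begin{equation}\label{dec}
R=W+\partial\V,\qquad W_{ab}{}^a{}_d=0,
\end{equation}
and in it
\begin{equation}\label{ric}
\Ric_{ab}=n\V_{ab}-\V_{ba}.
\end{equation}
These are the projective {\em Weyl} and {\em Schouten} tensors. The
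{\em Cotton tensor} is
$$
C(X,Y):=(\na_X\V)_Y-(\na_Y\V)_X,
\quad\mbox{or}\quad
C_{dab}=\na_a\V_{bd}-\na_b\V_{ad}.
$$
All of this agrees with the conventions of \cite{GM}. We also view $W$
as the bundle map
$$
W:T^*M\to\Lambda^2T^*M\otimes T^*M,\qquad (Wu)(X,Y):=u\circ W(X,Y),
$$
and note that $C$ is a section of its target.

\subsection{Varying the connection}

\begin{lemma}\label{vary}
The Weyl, Schouten and Cotton tensors of $\na+\Up$ are, respectively,
$$
W,\qquad \V-\na\Up+\Up\otimes\Up,\qquad C+W\Up .
$$
\end{lemma}

\begin{proof}
Along the line $\na^t=\na+t\Up$ all three tensors are polynomial in
$t$. We use a dot for $d/dt$, and suppress $t$ in the next two
displays. Let $X,Y$ be coordinate vector fields, so that
$\na_XY=\na_YX$. Differentiating $R(X,Y)=[\na_X,\na_Y]$ gives
$$
\dot R(X,Y)=\na_X\{Y,\Up\}-\na_Y\{X,\Up\}
=\{Y,\na_X\Up\}-\{X,\na_Y\Up\}.
$$
Thus $\dot R=\partial(-\na\Up)$, and the uniqueness in \eqref{dec}
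gives $\dot W=0$ and $\dot\V=-\na\Up$. Now differentiate
$C(X,Y)=\na_X(\V_Y)-\na_Y(\V_X)$. Using \eqref{change}, then the Ricci
identity and \eqref{sym}, and finally \eqref{dec}, we get
\begin{align*}
\dot C(X,Y)
&=-[\na_X,\na_Y]\Up-\V_Y\circ\{X,\Up\}+\V_X\circ\{Y,\Up\}\\
&=\Up\circ\big(R(X,Y)-\{X,\V_Y\}+\{Y,\V_X\}\big)\\
&=\Up\circ W(X,Y).
\end{align*}
So $W$ is constant, $\dot C=W\Up$, and
$\dot\V=-\na^t\Up=-\na\Up+2t\,\Up\otimes\Up$. Integrate from $t=0$ to
$t=1$.
\end{proof}

\section{Sharp obstructions from a single connection}\label{obs}

\subsection{The weakly generic setting}

The structure $p$ is called {\em weakly generic} if the map $W$ is
injective at every point. Equivalently, there is a bundle map $D$ with
$D\circ W=\operatorname{id}$, or in indices
$D^{ab}{}_i{}^cW_{ab}{}^l{}_c=\delta_i^l$. Fix any such left inverse.
By Lemma \ref{vary} it serves for every connection in $p$.

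For $\na\in p$ let $Z:=DC$, that is, $Z_i=D^{ab}{}_i{}^cC_{cab}$. The
tensors of Gover and Macbeth are
\begin{align}
G_{ij}&:=\V_{ij}+\na_iZ_j+Z_iZ_j,\label{G}\\
E_{ijk}&:=\na_iG_{jk}+2Z_iG_{jk}+Z_jG_{ik}+Z_kG_{ji},\label{E}
\end{align}
together with $\gamma:=\det G$, a section of
$(\Lambda^nT^*M)^{\otimes2}$.

\begin{proposition}\label{one}
The connection $\nao:=\na-DC$ does not depend on $\na\in p$, and any
connection in $p$ with vanishing Cotton tensor equals $\nao$. The
Schouten tensor of $\nao$ is $G$, and $E=\nao G$.
\end{proposition}

\begin{proof}
By Lemma \ref{vary}, starting from $\na+\Up$ in place of $\na$ yields
$$
(\na+\Up)-D(C+W\Up)=\na-DC .
$$
Starting from a connection with $C=0$ yields that connection. With
$\Up=-Z$, the Schouten tensor in Lemma \ref{vary} is \eqref{G}, and
\eqref{change} applied to each index of $G$ shows that
$\nao_iG_{jk}$ is \eqref{E}.
\end{proof}

\begin{theorem}[Gover--Macbeth]\label{mainD}
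Let $p$ be weakly generic and let $D$ be any left inverse of $W$. Then
$G$, $E$ and $\gamma$ do not depend on $\na\in p$. The class $p$
contains a Ricci-flat connection if and only if $G=0$. Furthermore,
these two statements are equivalent:
\begin{enumerate}
\item $p$ contains the Levi-Civita connection of an Einstein metric
  with non-zero Einstein constant;
\item $E_{ijk}=0$, $G_{[ij]}=0$, and $\gamma$ vanishes nowhere.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim holds because $G$, $E$ and $\gamma$ are determined by
$\nao$.

By \eqref{ric}, a connection is Ricci-flat exactly when $\V=0$. It is
the Levi-Civita connection of an Einstein metric with $\lambda\neq0$
exactly when $\V$ is parallel, symmetric and nondegenerate. Indeed,
$\Ric=\lambda g$ gives $\V=\frac{\lambda}{n-1}g$. Conversely, such a
$\V$ is a metric, the connection preserves it and so is its
Levi-Civita connection, and $\Ric=(n-1)\V$.

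In both cases $\V$ is parallel, so $C=0$. By Proposition \ref{one},
then, $p$ contains a connection of either kind if and only if $\nao$
is of that kind. For $\nao$ the two conditions just found read $G=0$
and (2).
\end{proof}

\begin{corollary}\label{less}
Statement {\rm(1)} holds if and only if $E=0$ and $\gamma$ is non-zero
at some point.
\end{corollary}

\begin{proof}
Necessity is part of the theorem. If $E=0$ then $G$, and hence
$\gamma$, is parallel for $\nao$. If also $\gamma\neq0$ at one point,
then it vanishes nowhere, and so $\nao$ is flat on
$(\Lambda^nT^*M)^{\otimes2}$. This means that its curvature satisfies
$R_{ab}{}^c{}_c=0$. By the algebraic Bianchi identity and \eqref{ric},
$$
0=R_{ab}{}^c{}_c=\Ric_{ba}-\Ric_{ab}=(n+1)(G_{ba}-G_{ab}).
$$
So (2) holds.
\end{proof}

\begin{remark}
When (1) holds, the Einstein metrics with Levi-Civita connection in
$p$ and $\lambda\neq0$ are the non-zero constant multiples of $G$.
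Also, $2E_{[ij]k}$ is the Cotton tensor of $\nao$, which is $C-WDC$ by
Lemma \ref{vary}. By Proposition \ref{one} it vanishes exactly when
$p$ contains a Cotton-flat connection. This recovers
\cite[Remark 5.4]{GM}.
\end{remark}

\subsection{Natural invariants}

It remains to produce $D$ from $W$ alone. Here we use the construction
of \cite[Section 5.3]{GM}, written as a factorisation. Put
$$
(W^k)_{a_1\cdots a_{2k}}{}^s{}_t:=
W_{a_1a_2}{}^{c_1}{}_tW_{a_3a_4}{}^{c_2}{}_{c_1}\cdots
W_{a_{2k-1}a_{2k}}{}^s{}_{c_{k-1}} .
$$
Choose positive integers $\underline N=(N_0,\dots,N_r)$ with
$2(N_0+\cdots+N_r)=\ell n$ for some integer $\ell$. Multiply $W^{N_0}$
by the traces, over $s$ and $t$, of $W^{N_1},\dots,W^{N_r}$. Choose a
division $F$ of the $\ell n$ indices of type $a$ into $\ell$ sets of
size $n$, and skew over each set. With
$L:=(\Lambda^nT^*M)^{\otimes\ell}$, the result is a section
$Q=Q^{\underline N,F}$ of $\End(TM)\otimes L$. We regard it as the map
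$$
Q:T^*M\to T^*M\otimes L,\qquad u_s\mapsto Q_t{}^su_s,
$$
and write $\|Q\|$ for its determinant.

The index $s$ belongs to a single factor of $W$, so $u$ enters $Qu$
only through $W_{ab}{}^s{}_cu_s$, that is, through $Wu$. Putting an
arbitrary element of $\Lambda^2T^*M\otimes T^*M$ in the place of $Wu$
defines a bundle map $B$, polynomial in $W$, with
$$
Q=B\circ W .
$$
(In \cite{GM} this map is written $Q^{\underline N',F'}$.) If $\|Q\|$
vanishes nowhere, set $D_{(Q)}:=Q^{-1}\circ B$. Let $G^{(Q)}$,
$E^{(Q)}$ and $\gamma^{(Q)}$ be the tensors \eqref{G}, \eqref{E} and
$\det G$ formed with $D=D_{(Q)}$.

\begin{theorem}[Gover--Macbeth]\label{mainQ}
Let $\na$ be a torsion-free connection for which
$\|Q^{\underline N,F}\|$ vanishes nowhere. Then $G^{(Q)}$, $E^{(Q)}$
and $\gamma^{(Q)}$ are natural projective invariants. The connection
$\na$ is projectively equivalent to a Ricci-flat connection if and
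only if $G^{(Q)}=0$. It is projectively equivalent to the Levi-Civita
connection of an Einstein metric with non-zero Einstein constant if
and only if $E^{(Q)}_{ijk}=0$, $G^{(Q)}_{[ij]}=0$, and $\gamma^{(Q)}$
vanishes nowhere.
\end{theorem}

\begin{proof}
We have $D_{(Q)}\circ W=Q^{-1}\circ Q=\operatorname{id}$. By Cramer's
rule $D_{(Q)}$ is a universal polynomial in $W$ divided by $\|Q\|$, so
it depends only on the projective class. The three tensors are
therefore natural: they are universal polynomials in the curvature of
$\na$, its covariant derivatives and $\|Q\|^{-1}$. Theorem
\ref{mainD}, with $D=D_{(Q)}$, gives their projective invariance and
both equivalences.
\end{proof}

\end{document}
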